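\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,esint,a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}
\title[Scalar Curvature and Collapsing]{Scalar Curvature and Collapsing with Bounded Ricci Curvature}
\author{Claude}
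\date{Autonomous unpublished manuscript}
\begin{abstract}
Lott showed that in a collapse with bounded sectional curvature, a lower bound on scalar curvature passes to a modified scalar curvature of a smooth limit space. He asked whether a two-sided Ricci bound is enough. We show that it is enough when the dimension drops by at most two. When the dimension drops by three or more, we give counterexamples in every dimension greater than three.
\end{abstract}
\maketitle

\section{Introduction}

A lower bound on scalar curvature can be lost when a sequence of Riemannian manifolds collapses, since the curvature may be carried by the directions that disappear. Lott \cite{Lott} showed that this does not happen when the sectional curvatures stay bounded, provided that the limit measure is taken into account. In this paper we determine exactly when his result extends to bounded Ricci curvature.

For a Riemannian manifold $X$ with a measure $\phi \, \dvol_X$, and for $q>0$, Lott's modified scalar curvature is
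\begin{equation} \label{Rq}
R_q \: = \: R - 2 \, \frac{\Delta \phi}{\phi} + \left( 1 - \frac1q \right) \frac{|\nabla \phi|^2}{\phi^2}.
\end{equation}
The case $q = \infty$ is due to Perelman \cite{Perelman}. Suppose that closed $N$-manifolds with bounded sectional curvature, bounded diameter and $R \ge r$ converge to a closed $n$-manifold $(X, \phi \, \dvol_X)$. Put $q = N-n$. Then \cite[Theorem 1.7]{Lott} says that $X$ has $R_q \ge r$, or $R \ge r$ if $q=0$. The proof approximates the collapse by Riemannian submersions and integrates O'Neill's formula over the fibers. After stating the theorem, Lott asked whether it has an analog under a two-sided Ricci bound.

Under such a bound the manifolds need not fiber over $X$, even if $q=1$ \cite{Anderson2}. Recently Firester \cite{Firester} constructed closed four-manifolds with $2 < \Ric < 4$ and arbitrarily small diameter, and Einstein examples appear in \cite{Kerr}. Taking products with these gives a negative answer to Lott's question for $q \ge 4$. We show that the true threshold lies between $q=2$ and $q=3$.

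The positive result is local. Call an open subset $X_0$ of a metric-measure space $(X, \mu)$ an \emph{$n$-dimensional regular region} if it is a smooth $n$-manifold, its distance is locally that of a $C^1$-regular Riemannian metric $g_X$, and $\mu = \phi \, \dvol_X$ on $X_0$ with $\phi$ positive and locally Lipschitz. This includes the $W^{2,p}$-regular limits of \cite{Lott}. If $X$ is a smooth closed Riemannian manifold that arises as a Ricci limit space, then the condition on $\mu$ is automatic \cite{Han}. On a regular region, $R$ and $R_q$ are locally sums of bounded functions and first derivatives of bounded functions. Inequalities for them are meant in the sense of distributions.

\begin{theorem} \label{positive}
Let $\{(M_i, g_i)\}_{i=1}^\infty$ be connected closed $N$-dimensional Riemannian manifolds with $|\Ric| \le \Lambda$, $\diam \le D$ and $R \ge r$, which converge to $(X, \mu)$ in the measured Gromov-Hausdorff topology. Let $X_0 \subset X$ be a regular region of dimension $n \ge 1$, and put $q = N-n$. \\
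a. If $q = 0$ then $R \ge r$ on $X_0$. \\
b. If $q = 1$ or $q = 2$ then $R_q \ge r$ on $X_0$. \\
In both cases, if $X_0 = X$ then $\int_X R \, \dvol_X \ge r \vol(X)$.
\end{theorem}

The main case is $q=2$. There the upper Ricci bound cannot be dropped, as one sees from a product with a shrinking two-sphere. For $q=3$ it no longer helps.

\begin{theorem} \label{negative}
There is a constant $\Lambda_0$ with the following property. Let $q \ge 3$, $n \ge 0$, $n+q \ge 4$ and $r>0$. Then there are connected closed $(n+q)$-dimensional Riemannian manifolds with $|\Ric| \le \Lambda_0 r$ and $R \ge r$ that converge, in the measured Gromov-Hausdorff topology, to a flat $n$-torus with constant density. In particular, the limit has $R_q = 0$.
\end{theorem}

If $N \le 3$ then a two-sided Ricci bound is a sectional curvature bound. We therefore have a complete answer to Lott's question.

\begin{corollary}
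The sectional curvature bound in \cite[Theorem 1.7]{Lott} can be replaced by a two-sided Ricci bound if and only if $q \le 2$ or $N \le 3$.
\end{corollary}

To prove Theorem \ref{positive}, we transplant a chart of $X_0$ to $M_i$. Using the slicing theorem of Cheeger and Naber \cite{CN}, we show that most fibers of the resulting map are regular and, if $q=2$, have nonpositive Euler characteristic. On these fibers we integrate a version of O'Neill's formula. The other fibers lie over a set of small measure, but their contribution need not tend to zero, and we do not estimate it. Instead, we show that a conservation law forces it to have the right sign.

The use of the Gauss-Bonnet theorem on such fibers goes back to Cheeger, Colding and Tian \cite{CCT}. Related slicing arguments give integral bounds for scalar curvature in \cite{HHL}. Our sign argument, Proposition \ref{removal}, is a relative of Bouchitt\'e's vanishing mass conjecture, proved by Gennaioli and Rindler \cite{GR}, and of the theorem of De Philippis and Rindler \cite{DR}. As our fields are not known to be bounded in $L^1$, we give a direct proof, by the Bellman function method for heat extensions.

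The proof of Theorem \ref{negative} uses the periodic Schwarzschild metrics of Myers \cite{Myers} and Korotkin and Nicolai \cite{KN}. Firester \cite{Firester}, building on work of Ozuch, uses the same metrics to fill cone singularities along two-tori. The new point here is to take the singular tori parallel and to leave one of their common directions uncollapsed.

\section{Proof of Theorem \ref{positive}}

Repeated indices are summed. The letter $C$ denotes constants that are independent of $i$, and we often omit the subscript $i$. We use the Bishop-Gromov inequality and the Poincar\'e and Sobolev-Poincar\'e inequalities on balls \cite{SC}. In averaged form, these need only a lower Ricci bound.

\subsection{Removing small sets}

Let $\Omega$ be a ball in $\R^n$ or a flat $n$-torus. We consider sequences of finite measures on $\Omega$, possibly vector-valued. Call $\{k_i\}$ \emph{tame} if for each $\epsilon>0$ there is a $\kappa$ such that $(|k_i| - \kappa \, dx)_+$ has mass at most $\epsilon$ for large $i$. Call $\{V_i\}$ \emph{thin} if there are numbers $\epsilon_i \to 0$ and measurable sets $C_i$ with $|\Omega \setminus C_i| \to 0$ such that
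\begin{equation} \label{thin}
|V_i|(B_s(z)) \: \le \: \epsilon_i \, s^{n+1} \quad \text{for all } z \in C_i \text{ and } s>0.
\end{equation}
The masses of a thin sequence tend to zero, so it is tame.

\begin{proposition} \label{removal}
Let $\Omega \subset \R^n$ be a ball and let $(g_{ab})$ be continuous and positive-definite on $\overline{\Omega}$. Let $\cD_i$ be measures of uniformly bounded mass with values in the nonnegative symmetric matrices. Suppose that
\begin{equation} \label{law}
\partial_b (\partial_a P_i^a) \: = \: \partial_a \left( \cD_i^{ac} g_{cb} + L^a_{i,b} + \partial_c V^{ac}_{i,b} \right),
\end{equation}
where $P_i$ and $L_i$ are tame and $V_i$ is thin. Suppose that $\partial_a P_i^a \ge k_i$ on open sets $\Omega_i$ with $|\Omega \setminus \Omega_i| \to 0$, where $k_i$ is tame. If $P_i \to P$ and $k_i \to k$ weakly, then $\partial_a P^a \ge k$ on $\Omega$.
\end{proposition}

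\begin{proof}
\emph{Step 1.} We first work on a flat torus $T^n$. Suppose that $S_i \to S_\infty$ as distributions and
\[
\partial_b S_i = \partial_a (A^a_{i,b} + \cE^a_{i,b}), \qquad \cE^a_{i,b} = \partial_c V^{ac}_{i,b}.
\]
Here $V_i$ is thin, and the measures $A_i$ have bounded mass and nonnegative symmetric part. Suppose that $S_i \ge 0$ on open sets whose complements have measure tending to zero. We claim that $S_\infty \ge 0$.

We may take the sets $C_i$ in (\ref{thin}) to be compact, with $S_i \ge 0$ near $C_i$. Choose $\lambda_i \to \infty$ with $\lambda_i |T^n \setminus C_i| \le 1$, and put
\[
m_i = |A_i| + \left( 1 + \lambda_i 1_{T^n \setminus C_i} \right) dx.
\]
Let $S, A, \cE, m$ solve the heat equation for $0<t\le 1$ with initial data $S_i, A_i, \cE_i, m_i$. Then $m \ge 1$ and $|A| \le m$. The matrix $\Theta = A/m$ has nonnegative symmetric part, so
\[
\langle \nabla S, \nabla m \rangle \: \ge \: - \sqrt{n} \, |\nabla m| \left( m |\nabla \Theta| + |\nabla \cE| \right).
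\]
Given $\delta \in (0,1)$, put
\[
\ell = -S - \delta m, \qquad \chi = 1 - \frac{\delta^2}{n} \ln m, \qquad \cO = \{ \ell > 0, \ \chi > 0 \}.
\]
Write $\Box = \Delta - \partial_t$. As $\Box \chi \ge 0$, on $\cO$ we have
\[
\Box (\ell \chi) \: \ge \: \frac{2 \delta^2}{n m} \left( \langle \nabla S, \nabla m \rangle + \delta |\nabla m|^2 \right) \: \ge \: - \delta \left( m |\nabla \Theta|^2 + |\nabla \cE|^2 \right).
\]
Also $\Box (|A|^2/m) = 2m |\nabla \Theta|^2$ and $\Box |\cE|^2 = 2 |\nabla \cE|^2$. Hence
\[
\Phi \: = \: \ell \chi + \delta \left( \frac{|A|^2}{m} - m + |\cE|^2 \right)
\]
satisfies $\Box \Phi \ge 0$ on $\cO$.

Let $i$ be large, depending on $\delta$. On $\overline{\cO}$ we have $m \le e^{n/\delta^2}$. The set $\overline{\cO}$ does not meet $\{t=0\}$. Indeed, as $(x,t) \to (z,0)$, we have $\liminf m \ge \lambda_i$ if $z \notin C_i$, and $\limsup \ell \le - \delta$ if $z \in C_i$. Next, if $(x,t) \in \overline{\cO}$ then $B_{\sqrt t}(x)$ meets $C_i$, since otherwise $m(x,t) \ge \lambda_i/C$. Then (\ref{thin}) and the Gaussian bound for the gradient of the heat kernel give $|\cE(x,t)| \le C \epsilon_i$.

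Thus $\Phi \le C \epsilon_i^2$ at the points of $\overline{\cO}$ where $\ell \chi = 0$. By the maximum principle this holds throughout $\cO$, so $\ell \chi \le \delta m + C \epsilon_i^2$ on $\cO$.

Now fix $(x,t)$. There is a bound $m(x,t) \le m_0$ that is independent of $i$ and $\delta$. For small $\delta$ we then have $\chi(x,t) \ge \frac12$. Whether or not $(x,t)$ lies in $\cO$, it follows that $-S(x,t) \le 3 \delta m_0 + C \epsilon_i^2$. Letting $i \to \infty$, then $\delta \to 0$, and then $t \to 0$ proves the claim.

\emph{Step 2.} We may assume that $\Tr \cD_i$ converges weakly to a measure $\nu$. Fix $\epsilon>0$ and a point of $\Omega$. After a linear change of coordinates, which is bounded together with its inverse in terms of $g$, we have $|g - I| \le \epsilon$ on a ball $B$ around the point. Take a nonnegative $\psi \in C_c^\infty(B)$ and regard $B$ as a subset of a torus.

Write (\ref{law}) as $\partial_a T^a_b = 0$, so that $\partial_a (\psi T^a_b) = T^a_b \partial_a \psi$. By the Leibniz rule, the right-hand side is the divergence of a tame sequence plus measures $\beta_i$ of bounded mass. These have integral zero, so $\beta_i = \dv \nabla \Delta^{-1} \beta_i$. The fields $\nabla \Delta^{-1} \beta_i$ are bounded in $L^p$ for some $p>1$, and hence are tame. Consequently
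\[
\partial_b \big( \psi (\partial_a P_i^a - k_i) \big) = \partial_a \big( \psi \cD_i^{ac} g_{cb} + \widetilde{L}^a_{i,b} + \partial_c (\psi V^{ac}_{i,b}) \big)
\]
on the torus, with $\widetilde{L}_i$ tame and $\psi V_i$ thin.

Given $\epsilon'>0$, write $|\widetilde{L}_i| \le \kappa \, dx + \beta_i'$, where $\beta_i' \ge 0$ has mass at most $\epsilon'$. Put $e_i = \epsilon \psi \Tr \cD_i + \beta_i'$. Step 1 applies to a subsequence of
\[
S_i = \psi (\partial_a P_i^a - k_i) + e_i, \qquad A_i = \psi \cD_i g + \widetilde{L}_i + (e_i + \kappa \, dx) I.
\]
Letting $\epsilon' \to 0$, we obtain $\partial_a P^a - k + C \epsilon \nu \ge 0$ on $B$. As $C$ depends neither on the chosen point nor on $\epsilon$, the proposition follows.
\end{proof}

\subsection{Limits that split in codimension two}

For a map $v$ to $\R^n$, put $G_v^{ab} = \langle \nabla v^a, \nabla v^b \rangle$. A \emph{split sequence} consists of complete pointed orientable $(n+2)$-manifolds $(M_j, y_j)$ with $\sup |\Ric| \to 0$, and smooth $\R^n$-valued maps $v_j$ on balls around $y_j$ whose radii tend to infinity. We require that $v_j(y_j)=0$ and that on each ball of fixed radius around $y_j$, $|\nabla v_j|$ is uniformly bounded, $\Delta v_j \to 0$ uniformly, and the average of $|G_{v_j} - I| + |\Hess v_j|^2$ tends to zero.

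We recall the slicing theorem of \cite{CN}. A harmonic map $v : B_s(y) \to \R^n$ is \emph{$\epsilon$-splitting} if $|\nabla v| \le 1 + \epsilon$ and the averages of $|G_v^{ab} - \delta^{ab}|^2$ and $s^2 |\Hess v^a|^2$ are less than $\epsilon^2$. For each $\epsilon>0$ there is a $\delta>0$ with the following property. Suppose that $\dim M = n+2$, that $\Ric \ge - \delta$, and that $v : B_2(p) \to \R^n$ is $\delta$-splitting with $v(p)=0$. Then for all $z$ in the unit ball outside of a set of measure $\epsilon$,
\begin{itemize}
\item $v^{-1}(z)$ is nonempty, and
\item for each $y \in v^{-1}(z) \cap B_1(p)$ and $s \le \frac12$, there is an $A \in GL(n)$ such that $A \circ v$ is $\epsilon$-splitting on $B_s(y)$.
\end{itemize}
No lower volume bound is assumed.

\begin{lemma} \label{split}
A split sequence has a subsequence that converges to a metric-measure product $\R^n \times Y$, with $v_j$ converging to the projection, in one of two ways. \\
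1. The subsequence is noncollapsed, and $Y$ is a flat plane, cylinder or torus. The metrics converge in $C^{1,\alpha}_{loc}$, and $v_j^{-1}(0)$ converges to $\{0\} \times Y$ in $C^1_{loc}$. \\
2. The subsequence collapses, and $Y$ is a point, a line or a circle. Its measure has a positive continuous density.
\end{lemma}

\begin{proof}
The splitting follows from \cite{CC}, and $Y$ is an $RCD(0,2)$ space \cite{Gigli}. In the noncollapsed case the singular set has codimension at least four \cite{CN}. It is invariant under $\R^n$, so it is empty. By \cite{Anderson1} the convergence is in $C^{1,\alpha}_{loc}$, and $Y$ is a complete flat orientable surface. Elliptic estimates give $C^1$-convergence of $v_j$, and hence of the zero sets.

In the collapsed case no tangent cone of $Y$ is $\R^2$, by volume convergence \cite{Colding}. Then \cite{KL} says that $Y$ is a point or a one-manifold, possibly with boundary, whose measure has a positive continuous density in the interior. It remains to exclude a boundary.

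If there is one, then by rescaling we find orientable $(n+2)$-manifolds $(M_j, p_j)$ with $\sup |\Ric| \to 0$ that converge to $(\R^n \times [0, \infty), 0)$. By \cite{CC} there are $o(1)$-splitting maps $v_j$ on $B_2(p_j)$ that converge to the projection. The first assertion of the slicing theorem, applied on a smaller ball, bounds the measure of $v_j(B_{1/10}(p_j))$ from below. We can therefore choose level sets $F_j$ of $v_j$ that meet $B_{1/10}(p_j)$ and satisfy the second assertion with $\epsilon_j \to 0$.

Call $(\R^{n+1}, 0)$ and $(\R^n \times [0, \infty), 0)$ the models. Fix $\epsilon_0>0$ so that neither $\R^{n+2}$ nor any $\R^n \times Y'$ with $\diam Y' \le 2$ is within pointed Gromov-Hausdorff distance $2 \epsilon_0$ of a model. For $y \in F_j$, call $(y,s)$ a \emph{tip} if $(M_j, s^{-2} g_j, y)$ is within $\epsilon_0$ of a model and
\[
\diam (F_j \cap B_s(y)) \le \tfrac32 s.
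\]

A subsequence of the $F_j$ converges to a subset of a ray $\{z\} \times [0, \infty)$. Points of $F_j$ that converge to the lowest point of this subset are tips at any small fixed scale, once $j$ is large. After a diagonal argument, we have tips $(y_j, s_j)$ with $y_j \in B_{1/5}(p_j)$ and $s_j \to 0$.

If there is a tip $(y', s')$ with $s' \le s_j/2$ and $d(y', y_j) \le 2 s_j$, we replace $(y_j, s_j)$ by it and repeat. The process stops, because the smooth manifold $M_j$ is close to $\R^{n+2}$ at all sufficiently small scales, uniformly on compact sets. So we may assume that no such $(y', s')$ exists.

The second assertion of the slicing theorem, used at scales that are slowly growing multiples of $s_j$, makes $(M_j, s_j^{-2} g_j, y_j)$ a split sequence with zero sets $F_j$. Pass to a limit $\R^n \times Y'$ with basepoint $(0,y)$, in which $F_j$ converges to $\{0\} \times F$. Then $\diam Y' > 2$ and $\diam (F \cap B_1(y)) \le \frac32$. In the noncollapsed case $F = Y'$ is homogeneous, so $y$ is the midpoint of a minimizing segment of length two in $F$. This is impossible, so $Y'$ is one-dimensional.

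For the same reason, $B_1(y)$ contains a boundary point of $Y'$ or a point outside of $F$. Hence there is some $y' \in F \cap B_1(y)$ near which $F$ lies on one side of $y'$. Take $y_j' \in F_j$ converging to $(0,y')$. For a small fixed $s' < \frac12$ and large $j$, the pair $(y_j', s' s_j)$ is a tip. This is a contradiction.
\end{proof}

\begin{lemma} \label{dichotomy}
Given $N \le n+2$ and $C_0$, there is a $\delta \in (0,1)$ with the following property. Let $M$ be a complete orientable $N$-manifold with $|\Ric| \le \delta$. Let $v : B_1(y) \to \R^n$ satisfy $|\nabla v| \le C_0$, $|\Delta v| \le \delta$ and $\fint_{B_1(y)} (|G_v - I| + |\Hess v|^2) \le \delta$. Then either the harmonic radius at $y$ is at least $\delta$, or
\[
\vol B_\delta(y) \: \ge \: 4 \, \delta^{n+2} \vol B_1(y).
\]
\end{lemma}

\begin{proof}
If $N < n+2$, the second alternative follows from the Bishop-Gromov inequality. Let $N = n+2$, and suppose that there are counterexamples with $\delta_j \to 0$. Then for large $j$, the ratio $s^{-N} \vol B_s(y_j)$ varies by a factor of at most $5$ for $s \in [\delta_j, 1]$. Dividing lengths by $\delta_j^{1/(2N)}$ gives a split sequence. Its limit measure gives mass $O(s^{n+2})$ to the $s$-ball around the basepoint, which excludes case 2 of Lemma \ref{split}. In case 1, the harmonic radius at $y_j$ is at least $\delta_j^{1/(2N)}/C$. This exceeds $\delta_j$ for large $j$, a contradiction.
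\end{proof}

\subsection{Approximate charts and their fibers}

We now take a sequence as in Theorem \ref{positive}, with $q \le 2$. Let $\mu_i$ be the normalized volume measures. Fix a point of $X_0$ and functions $x^1, \ldots, x^n \in C_c^\infty(X_0)$ that are coordinates near a closed metric ball $B$ around it. Let $\Omega \Subset \Omega^+$ be coordinate balls around the point, compactly contained in the interior of $B$. Write $g_X = g_{ab} \, dx^a dx^b$ and $\gamma = (g_{ab})^{-1}$. The functions
\[
\overline{f}^a = \Delta_X x^a + \langle \nabla \ln \phi, \nabla x^a \rangle
\]
are bounded and have $\mu$-integral zero.

Choose uniformly bounded smooth functions $f_i^a$ on $M_i$, with integral zero, that converge strongly in $L^2$ to $\overline{f}^a$. Solve $\Delta u_i^a = f_i^a$, with $u_i^a$ having the same mean as $x^a$. The gradient estimate for the heat semigroup and the uniform spectral gap bound $|\nabla u_i|$. By the stability of the Poisson equation under a lower Ricci bound \cite{CC3,AH}, $u_i^a$ converges to $x^a$ uniformly and strongly in $H^{1,2}$, and the inner products of the gradients converge strongly in $L^1$.

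We restrict $u = u_i$ to the preimage of $\Omega^+$ in a ball that approximates $B$. For large $i$ it is a proper map to $\Omega^+$. Put
\[
H^a = \Hess u^a, \qquad G = G_u, \qquad h = G - \gamma \circ u.
\]
Using the Bochner formula for the bound on $H$, we have
\begin{equation} \label{basic}
|\nabla u| + |f| \le C, \qquad \int |H|^2 \, d\mu_i \le C, \qquad \int |h|^2 \, d\mu_i \to 0.
\end{equation}
Also $|\nabla h| \le C(1+|H|)$. For each small fixed $s$ and all large $i$, balls of radius $s$ centered in the domain of $u$ have measure at least $s^n/C$.

Next,
\begin{equation} \label{TV}
u_* \mu_i \to \mu \quad \text{in total variation on } \Omega^+.
\end{equation}
To see this, let $\zeta_0$ be a smooth compactly supported function on the positive-definite matrices that equals one near $\gamma(\overline{\Omega^+})$. Write $(G_{ab}) = G^{-1}$. Then
\[
\partial_a u_* (\zeta_0(G) \mu_i) = u_* \left( \dv (\zeta_0(G) G_{ab} \nabla u^b) \, \mu_i \right)
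\]
has bounded mass, so $u_*(\zeta_0(G) \mu_i)$ is precompact in $L^1$. The mass of $(1 - \zeta_0(G)) \mu_i$ tends to zero, and $u_* \mu_i \to \mu$ weakly. This proves (\ref{TV}).

It follows that $f - \overline{f} \circ u \to 0$ in $L^2(\mu_i)$. It also follows that $u_*(\varphi_i \mu_i)$ is tame whenever $\varphi_i$ is bounded in $L^2(\mu_i)$, since $|\varphi_i| \le \kappa + \varphi_i^2/\kappa$.

These facts persist when we lift $u$ to the orientation cover, with its normalized measure. So we may assume that $M_i$ is orientable.

Put $F_z = u^{-1}(z)$ and $T_s(z) = u^{-1}(B_s(z))$. Let $\Omega_i(K)$ be the set of $z \in \Omega$ such that
\begin{equation} \label{maximal}
\int_{T_s(z)} (1 + |H|^2) \, d\mu_i \: \le \: K s^n \quad \text{for all } s>0.
\end{equation}
By the maximal inequality, $|\Omega \setminus \Omega_i(K)| \le C/K$.

\begin{lemma} \label{fibers}
Fix $K, \eta > 0$. For large $i$, each $z \in \Omega_i(K)$ has the following properties. \\
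1. $|h| < \eta$ on $F_z$. \\
2. $\mu_i (T_s(z) \cap \{ |h| \ge \eta \}) \le K^{-2} s^{n+2}$ for all $s>0$. \\
3. If $q=2$ then $F_z$ is a closed surface with $\chi(F_z) \le 0$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $K$. We claim that if $z_i \in \Omega_i(K)$, $s_i \to 0$ and $y_i \in T_{s_i}(z_i)$, then
\begin{equation} \label{claim}
\fint_{B_{s_i}(y_i)} |h| \: + \: s_i^2 \fint_{B_{s_i}(y_i)} (1 + |H|^2) \: \longrightarrow \: 0.
\end{equation}
Write $B_s = B_s(y_i)$ and $a(s) = s^{n+2}/\mu_i(B_s)$. Fix a small $t_0$ and let $i$ be large. For $s_i \le s \le t_0$ we have $B_s \subset T_{Cs}(z_i)$. Thus (\ref{maximal}) and the Bishop-Gromov inequality, with $N \le n+2$, give
\begin{equation} \label{scale}
s^2 \fint_{B_s} (1 + |H|^2) \: \le \: C a(s) \: \le \: C a(t_0) \: \le \: C t_0^2.
\end{equation}
We also have $\fint_{B_{t_0}} |h| \le t_0$. Take $\delta$ from Lemma \ref{dichotomy} and put $t_k = \delta^k t_0$. As long as $t_k \ge s_i$, the Poincar\'e inequality gives
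\[
\fint_{B_{t_{k+1}}} |h| \: \le \: \fint_{B_{t_k}} |h| + C \sqrt{a(t_k)}.
\]

Suppose that $t_k \ge s_i$ and that $a(t_j) \le 4^{-j} a(t_0)$ for all $j \le k$. Summing a geometric series gives $\fint_{B_{t_k}} |h| \le C t_0$, with $C$ independent of $k$. If $t_0$ is small, Lemma \ref{dichotomy} then applies after rescaling to $\gamma(z_i)^{-1/2} u$ on $B_{t_k}$. So either $a(t_{k+1}) \le a(t_k)/4$, or the harmonic radius at $y_i$ is at least $t_{k+1}$.

We continue until $t_{k+1} < s_i$ or the second alternative occurs. In the second alternative, elliptic estimates and (\ref{basic}) bound the scale-invariant $C^{1/2}$-norm of $h$ on $B_{t_{k+1}/2}$. Then $|h| \le C t_0^{1/(2N+1)}$ on $B_{t_{k+1}/4}$. In either case, using volume doubling if $s_i \ge t_{k+1}/4$, we get $\fint_{B_{s_i}} |h| \le C t_0^{1/(2N+1)}$. As $t_0$ is arbitrary, this and (\ref{scale}) prove (\ref{claim}).

Part 1 follows, since for $y_i \in F_{z_i}$ we can take $s_i$ as small as we like.

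For part 2, consider any sequences $z_i \in \Omega_i(K)$ and $s_i>0$. If $s_i$ is bounded below, we use (\ref{basic}). If $s_i \to 0$, we cover $T_{s_i}(z_i)$ by balls $B'$ of radius $s_i$, centered in it, with bounded overlap. By (\ref{claim}) and the Sobolev-Poincar\'e inequality with an exponent $p>2$,
\[
\mu_i (B' \cap \{ |h| \ge \eta \}) \le C \eta^{-p} \mu_i(B') \left( s_i^2 \fint_{B'} (1+|H|^2) \right)^{p/2} = o(1) \, s_i^2 \int_{B'} (1 + |H|^2) \, d\mu_i,
\]
uniformly in $B'$. By (\ref{maximal}), the sum over the balls is $o(s_i^{n+2})$.

For part 3, part 1 shows that $F_z$ is a regular fiber, and hence a closed orientable surface. Suppose that along a subsequence, $F_{z_i}$ has a spherical component $\Sigma_i$. Let $y_i, y_i' \in \Sigma_i$ realize its intrinsic diameter. As $\vol(M_i) \to 0$, there are $s_i \to 0$ such that $B_{s_i}(y_i)$ has half of the Euclidean volume. By (\ref{claim}), applied to multiples of $s_i$, the manifolds $(M_i, s_i^{-2} g_i, y_i)$ and the maps $s_i^{-1} \gamma(z_i)^{-1/2} (u - z_i)$ form a noncollapsed split sequence.

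The surface $Y$ of Lemma \ref{split} is not a plane, by the choice of $s_i$. It is not a torus, since $\Sigma_i$ is a sphere. So it is a cylinder. Hence there is a simple closed curve $c_i \subset \Sigma_i$ through $y_i$ such that each side of $c_i$ contains a point whose intrinsic distance from $c_i$ exceeds the length of $c_i$. The curve separates $\Sigma_i$. Such a point on a side that does not contain $y_i'$ is farther from $y_i'$ than $y_i$ is. This is a contradiction.
\end{proof}

Choose $K_i \to \infty$ and $\eta_i \to 0$ so slowly that Lemma \ref{fibers} holds with $K = K_i$ and $\eta = \eta_i$. Put $\cG = \{ |h| < \eta_i \}$.

\begin{lemma} \label{truncation}
The integral of $|\nabla h|^2$ over $u^{-1}(\Omega) \cap \{ |h| < 2 \eta_i \}$, with respect to $\mu_i$, tends to zero.
\end{lemma}

\begin{proof}
By the Bochner formula,
\[
\dv (\nabla G^{ab} - f^a \nabla u^b - f^b \nabla u^a) = 2 \left( \Ric(\nabla u^a, \nabla u^b) + \langle H^a, H^b \rangle - f^a f^b \right),
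\]
which is bounded in $L^1$. Given $\epsilon>0$, approximate $\overline{f}$ and $\partial \gamma$ in $L^2$ by smooth functions. For large $i$ this gives $\nabla h^{ab} = \Xi + \Xi'$, with $\| \Xi \|_{L^1} + \| \dv \Xi \|_{L^1} \le C_\epsilon$ and $\| \Xi' \|_{L^2} \le \epsilon$. Let $\widehat{h}$ be the truncation of $h^{ab}$ at $\pm 2 \eta_i$. Let $\psi \in C_c^\infty(\Omega^+)$ be nonnegative and equal to one on $\Omega$. Integrating the $\Xi$-term by parts,
\[
\int \psi(u) \, |\nabla \widehat{h}|^2 \, d\mu_i = \int \psi(u) \, \langle \Xi + \Xi', \nabla \widehat{h} \rangle \, d\mu_i \le C_\epsilon \eta_i + C \epsilon. \qedhere
\]
\end{proof}

\subsection{An inequality for arbitrary submersions}

In this subsection, $u$ is any submersion from a Riemannian $(n+q)$-manifold to $\R^n$, with $G = G_u$ and $f = \Delta u$. The horizontal lift of $\partial_a$ is $E_a = G_{ab} \nabla u^b$. Write $EG$ for the array $(E_c G^{ab})$, and $\nabla^F G$ for the fiberwise gradient of $G$. Let $R^F$ be the scalar curvature of the fibers and let $\cN$ be their mean curvature vector. Let $\cN'$ be the vertical part of $\nabla_{e_a} e_a$, where $\{e_a\}$ is any horizontal orthonormal frame. Put
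\begin{equation} \label{W}
W = (E_c G^{ac} - 2 f^a) \, E_a.
\end{equation}
Separating the horizontal and vertical traces of $\Hess u^a$ gives
\begin{equation} \label{mean}
f^a = E_c G^{ac} - \tfrac12 G^{ac} G_{de} \, E_c G^{de} - \cN u^a.
\end{equation}

\begin{lemma} \label{ONeill}
There is a continuous function $Q(G, \xi)$, quadratic in $\xi$ and depending only on $n$, such that for $q>0$,
\[
\dv (W + 2 \cN') \: \ge \: R - R^F + \frac1q |\cN|^2 - \frac14 |W|^2 + Q(G, EG) - C |\nabla^F G|^2
\]
and $|\cN'| \le C |\nabla^F G|$. Here $C$ depends only on $n$, $q$ and bounds for $G$ and $G^{-1}$. For $q=0$ we have $\dv W = R - \frac14 |W|^2 + Q(G, EG)$.
\end{lemma}

\begin{proof}
The field $W$ is unchanged by constant linear transformations of $u$. To compute at a point $y$ we replace $u$ by $G(y)^{-1/2} u$, so that $G(y) = I$. It is then enough to define $Q(I, \cdot)$.

Put $\sigma = G^{-1/2}$ and $e_a = \sigma_{ab} \nabla u^b$. Complete these to an orthonormal frame $\{e_A\}$ by vertical fields $e_\alpha$. Put $\omega_{ABC} = \langle \nabla_{e_A} e_B, e_C \rangle$ and $Z = \nabla_{e_A} e_A = - (\dv e_A) e_A$. Summing the identity
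\[
\dv (\nabla_e e - (\dv e) e) = \Ric(e,e) + \Tr (\nabla e \circ \nabla e) - (\dv e)^2
\]
over the frame gives $2 \dv Z = R + \omega_{ABC} \omega_{CBA} - |Z|^2$. We have $Z = Z^h + \cN' + Z^F$, where $Z^h$ is horizontal and $Z^F$ is the analog of $Z$ for the fiber. Moreover, $\dv Z^F = \dv_F Z^F - \langle Z^F, \cN' \rangle$. Subtracting the formula for the fiber, we get
\begin{equation} \label{frame}
2 \dv (Z^h + \cN') = R - R^F - |Z^h|^2 - |\cN'|^2 + {\sum}' \omega_{ABC} \, \omega_{CBA},
\end{equation}
where the sum is over triples that are not entirely vertical.

The form dual to $e_b$ has exterior derivative $d\sigma_{bd} \wedge du^d$. Hence $\omega_{abc}$ is a universal linear function of $EG$ at $y$, and
\[
\omega_{\alpha b c} - \omega_{c b \alpha} = O(|\nabla^F G|).
\]
Taking $b=c$ gives the bound on $\cN'$. Put $\tau^2 = \sum \omega_{cb\alpha}^2$. The triples with one vertical index contribute
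\[
2 \omega_{\alpha bc} \omega_{cb\alpha} + \omega_{bc\alpha} \omega_{cb\alpha} \: \ge \: \tau^2 - C \tau |\nabla^F G| \: \ge \: - C |\nabla^F G|^2.
\]
The triples $(\alpha, b, \beta)$ contribute the squared norm of the second fundamental form of the fiber, which is at least $|\cN|^2/q$. The other triples with two vertical indices contribute zero, since $\omega_{a \alpha \beta}$ is skew in $(\alpha, \beta)$ and $\omega_{\beta \alpha a}$ is symmetric.

Finally,
\[
2 Z^h u^d = - 2 f^d - 2 (G^{1/2})^{ad} G^{bc} E_c \sigma_{ab}.
\]
Thus the components of $W - 2 Z^h$ are linear in $EG$, with coefficients that are universal functions of $G$ and vanish at $G = I$. At $y$, therefore, $W = 2Z^h$ and $\dv (W - 2Z^h)$ is a universal quadratic form in $EG$. Let $Q(I, EG)$ be the sum of this form and $\omega_{abc} \omega_{cba}$. The lemma now follows from (\ref{frame}).
\end{proof}

\subsection{Passing to the limit}

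We return to $u = u_i$ and work over $\Omega$. Let $\zeta$ be a smooth cutoff function that equals one on $[0,1]$ and is supported in $[0,2)$. Put
\[
w = \gamma \circ u + \zeta(|h|/\eta_i) \, h.
\]
Then $w = G$ on $\cG$, and $|\nabla w| \le C(1+|H|)$. The difference $w - \gamma \circ u$ tends to zero uniformly. By Lemma \ref{truncation}, its gradient tends to zero in $L^2$.

Write $(w_{ab}) = w^{-1}$. We extend $E_a$ and $W$ beyond $\cG$ by
\[
E_a = w_{ab} \nabla u^b, \qquad W^a = E_c w^{ac} - 2 f^a.
\]
Put $J = \sqrt{\det w}$ and $[\varphi] = u_*(\varphi J \mu_i)$. As $u$ is proper, for a vector field $Z$ we have
\begin{equation} \label{push}
\partial_c [Z u^c] = [\dv Z + Z \ln J].
\end{equation}
We will apply Proposition \ref{removal} to $P_i^a = [W^a]$.

We first verify (\ref{law}). Consider the vector fields
\[
Z^a_b = 2 \nabla_{E_b} \nabla u^a - 2 f^a E_b - (E_b w^{ac}) E_c + (E_c w^{ac}) E_b,
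\]
which play the role of the superpotential of an energy-momentum pseudotensor in general relativity. The divergence of the first two terms is
\[
2 \Ric(\nabla u^a, E_b) + 2 \langle H^a, \nabla E_b \rangle - 2 f^a \dv E_b.
\]
The divergence of the last two terms is
\[
(\nabla_{E_b} E_c - \nabla_{E_c} E_b) w^{ac} - (E_b w^{ac}) \dv E_c + (E_c w^{ac}) \dv E_b.
\]
The latter formula contains no second derivatives of $w$. By approximation, it holds weakly for our $C^1$-regular $w$. Since $\nabla E_b = w_{bc} H^c + O(|\nabla w|)$, we find
\[
\dv Z^a_b + Z^a_b \ln J = 2 \langle H^a, H^c \rangle \, g_{cb}(u) + O(\eta_i |H|^2) + O \big( (1+|H|)(1+|\nabla w|) \big).
\]
The errors are dominated by the sum of a sequence that is bounded in $L^2$ and one that tends to zero in $L^1$. So (\ref{push}) gives
\begin{equation} \label{first}
\partial_c [Z^a_b u^c] = \cD^{ac} g_{cb} + L^a_b, \qquad \cD^{ac} = [2 \langle H^a, H^c \rangle],
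\end{equation}
where $L$ is tame and $\cD$ is nonnegative with bounded mass.

On $\cG$ we have $E_b u^c = \delta_b^c$ and $w = G$, so
\[
Z^a_b u^c = H^a(E_b, \nabla u^c) - H^c(E_b, \nabla u^a) + \delta_b^c W^a.
\]
Off of $\cG$, the same formula holds with an error that is $O(1+|H|)$. The difference of the two Hessian terms is skew in $(a,c)$, so its pushforward is annihilated by $\partial_a \partial_c$. Applying $\partial_a$ to (\ref{first}) therefore gives (\ref{law}), with
\[
|V| \le C \left[ (1+|H|) \, 1_{\{|h| \ge \eta_i\}} \right].
\]
For $z \in \Omega_i(K_i)$, the Cauchy-Schwarz inequality, (\ref{maximal}) and Lemma \ref{fibers}.2 give $|V|(B_s(z)) \le C K_i^{-1/2} s^{n+1}$. Hence $V$ is thin.

Next, let $\Omega_i$ be the set of $z \in \Omega$ such that $F_z \subset \cG$ and, if $q=2$, $\chi(F_z) \le 0$. It is open, because $u$ is proper and is a submersion on $\cG$. It contains $\Omega_i(K_i)$. On $\Omega_i$, the coarea formula shows that $[R^F]$ has density
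\[
\frac{1}{\vol(M_i)} \int_{F_z} R^F \, \dvol_F.
\]
This vanishes if $q \le 1$, and is nonpositive by the Gauss-Bonnet theorem if $q=2$. Apply (\ref{push}) to $W + 2 \cN'$, noting that $\cN' u^c = 0$ and $|\cN' \ln J| \le C |\nabla^F G|^2$. By Lemma \ref{ONeill}, we have $\partial_a P_i^a \ge k_i$ on $\Omega_i$, where
\[
k_i = \left[ 1_{\cG} \left( r + \frac1q |\cN|^2 - \frac14 |W|^2 + Q(G, EG) + W \ln J - C |\nabla^F G|^2 \right) \right].
\]
If $q=0$, then here and below the terms with $1/q$ are omitted.

It remains to find the limits. By Lemma \ref{truncation}, $E_c G - (\partial_c \gamma) \circ u$ and $\nabla^F G$ tend to zero in $L^2(\cG)$. So does $f - \overline{f} \circ u$. Comparing (\ref{mean}) with the same formula for the chart $x$ of $X_0$, we see that
\[
\cN u^a + \langle \nabla \ln \phi, \nabla x^a \rangle \circ u \to 0 \quad \text{in } L^2(\cG).
\]
In particular, $\phi$ is locally constant if $q=0$. Let $W_X$ be the field (\ref{W}) of the chart $x$, and put $\overline{W} = W_X - 2 \nabla \ln \phi$. By (\ref{TV}), $[1] \to \phi \, dx$ in total variation. Hence, also in total variation, $P_i^a \to \phi \overline{W}^a dx$ and
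\[
k_i \to \phi \left( r + \frac1q |\nabla \ln \phi|^2 - \frac14 |\overline{W}|^2 + Q(\gamma, \partial \gamma) + \overline{W} \ln \sqrt{\det \gamma} \right) dx.
\]
Thus $P_i$ and $k_i$ are tame, and Proposition \ref{removal} gives
\begin{equation} \label{limit}
\dv_X (\phi \overline{W}) \: \ge \: \phi \left( r + \frac1q |\nabla \ln \phi|^2 - \frac14 |\overline{W}|^2 + Q(\gamma, \partial \gamma) \right).
\end{equation}

By the case $q=0$ of Lemma \ref{ONeill}, and approximation of $g_X$ in $C^1$,
\[
\dv_X W_X = R^X - \tfrac14 |W_X|^2 + Q(\gamma, \partial \gamma).
\]
When we substitute this into (\ref{limit}), the terms containing $W_X$ and $Q$ cancel. What remains is
\[
\phi R^X - 2 \Delta \phi + \left( 1 - \frac1q \right) \frac{|\nabla \phi|^2}{\phi} \: \ge \: r \phi.
\]
This proves parts a and b. If $X_0 = X$, we test the inequality against the Lipschitz function $1/\phi$ to get
\[
\int_X R^X \dvol_X \: \ge \: r \vol(X) + \left( 1 + \frac1q \right) \int_X |\nabla \ln \phi|^2 \dvol_X.
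\]
This proves Theorem \ref{positive}.

\section{Proof of Theorem \ref{negative}}

It is enough to construct four-manifolds with $|\Ric| \le C$ and $R \ge 1/C$ that converge to a circle with constant density, and others that converge to a point. The theorem then follows by rescaling and by taking products with fixed and shrinking flat tori.

We start from the product of $T^2$ with a two-sphere that has three cone points, and fill in the singularities. In this section $C$ is independent of the parameters $L$, $\beta$, $t$ and $\ell$ below.

\subsection{The periodic Schwarzschild metric}

Let $(\rho, \theta, z)$ be cylindrical coordinates on $\R^3$. If $U(\rho, z)$ is harmonic and
\begin{equation} \label{Weyleq}
dk = \rho (U_\rho^2 - U_z^2) \, d\rho + 2 \rho \, U_\rho U_z \, dz,
\end{equation}
then the Weyl metric
\begin{equation} \label{Weyl}
e^{2U} d\tau^2 + e^{-2U} \left( e^{2k} (d\rho^2 + dz^2) + \rho^2 d\theta^2 \right)
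\end{equation}
is Ricci-flat. Define $x \ge 1$ and $y \in [-1,1]$ by $\rho^2 = (x^2-1)(1-y^2)$ and $z = xy$. The choice
\[
U_0 = - \frac12 \int_{-1}^1 \frac{dz'}{\sqrt{\rho^2 + (z-z')^2}} = \frac12 \ln \frac{x-1}{x+1}, \qquad e^{2k_0} = \frac{x^2-1}{x^2-y^2}
\]
gives the Riemannian Schwarzschild metric on $\R^2 \times S^2$, on which $x$ and $y$ are smooth functions.

For large $L$, following \cite{Myers,KN}, put
\[
U = U_0 + \widehat{U}, \qquad \widehat{U} = \sum_{j \ne 0} \left( U_0(\rho, z - jL) + \frac{1}{|j| L} \right).
\]
The function $U$ is even about $z=0$ and about $z = L/2$. By (\ref{Weyleq}) so is $k$, and both are $L$-periodic. We normalize $k$ to vanish on the segments of the axis where $U$ is finite. Let $g_L$ be the metric (\ref{Weyl}). Its regularity is known \cite{GH,Myers,KN}. We recall the argument, since we need uniformity in $L$. By periodicity, it is enough to work near $\{|z| \le L/2\}$.

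The functions $p \mapsto L \widehat{U}(Lp)$ are bounded, with each derivative, on $\{ \rho \le 2, |z| \le \frac23 \}$, uniformly in $L$. So $\widehat{U}$ is a smooth function of $v = \rho^2$ and $z$, which tends smoothly to zero on compact sets as $L \to \infty$. For $\widehat{k} = k - k_0$, equation (\ref{Weyleq}) becomes
\[
d\widehat{k} = 4 (1-y^2) \widehat{U}_v \, dx + 2 \widehat{U}_z \, dy + \tfrac12 (4 v \widehat{U}_v^2 - \widehat{U}_z^2) \, dv + 4 v \widehat{U}_v \widehat{U}_z \, dz.
\]
Hence $\widehat{k}$ is smooth in $(x,y)$, vanishes for $y = \pm 1$, and also tends smoothly to zero on compact sets. On $\{x=1\}$, the function $\widehat{k} - 2 \widehat{U}$ is a constant $c_L$, and $c_L \to 0$. Now
\[
g_L = e^{2\widehat{U}} \frac{x-1}{x+1} d\tau^2 + e^{-2\widehat{U}} (x+1)^2 \left( e^{2\widehat{k}} \Big( \frac{dx^2}{x^2-1} + \frac{dy^2}{1-y^2} \Big) + (1-y^2) d\theta^2 \right).
\]
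Give $\theta$ the period $2\pi$ and $\tau$ the period $8 \pi e^{c_L}$. Then $g_L$ extends smoothly over $\{x=1\}$ and $\{y = \pm 1\}$, and converges smoothly on compact sets to the Schwarzschild metric.

Put $\delta = 2/L$. For $\rho \ge L$, the Fourier expansion of $U$ in $z$ is
\[
U = \delta \ln (\rho/L) + c_1 + \sum_{j \ge 1} a_j K_0(2 \pi j \rho/L) \cos (2 \pi j z/L), \qquad |a_j| \le 4/L,
\]
where $K_0$ is the Bessel function. Together with (\ref{Weyleq}), this gives
\begin{equation} \label{far}
U = \delta \ln (\rho/L) + c_1 + e_1, \qquad k = \delta^2 \ln (\rho/L) + c_2 + e_2,
\end{equation}
where the $c_l$ are constants and $L^j |\partial^j e_l| \le C_j L^{-1} e^{-\rho/L}$.

Put $\varrho = \sqrt{\rho^2 + z^2}$. Where $\rho \le L$ and $\varrho \ge 2$, we have $|\partial^j U| \le C \varrho^{-1-j}$ for $j \le 2$. Hence $|\partial k| \le C \varrho^{-3}$ there, and integration from the axis gives $|k| \le C \varrho^{-2}$. In particular, $|c_1| + |c_2| \le C/L$. For all $\varrho \ge 2$ we now have
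\begin{equation} \label{small}
\rho \, (|\partial U| + |\partial k|) + \rho^2 |\partial^2 U| \: \le \: C (\varrho^{-1} + L^{-1}).
\end{equation}

Given $\beta \in [\frac13, \frac12]$, define $\rho_0$, $U_*$ and $\lambda$ by
\[
\delta^2 \ln (\rho_0/L) + c_2 = - \ln \beta, \qquad U_* = \delta \ln (\rho_0/L) + c_1, \qquad \lambda = \beta e^{U_*}/\rho_0.
\]
As $L \to \infty$, we have $\rho_0/L \to \infty$, $U_* \to \infty$ and $\lambda L \to 0$. Put $s = \rho/\rho_0$, $\zeta = z/\rho_0$ and $\sigma = \lambda e^{U_*} \tau$. The period of $\sigma$ tends to zero. By (\ref{far}), for $\rho \ge L$,
\begin{equation} \label{Kasner}
\lambda^2 g_L = s^{2\delta} e^{2 e_1} d\sigma^2 + s^{2\delta^2 - 2\delta} e^{2e_2 - 2e_1} (ds^2 + d\zeta^2) + \beta^2 s^{2-2\delta} e^{-2e_1} d\theta^2.
\end{equation}
For $s$ in a compact subset of $(0,1]$, the coefficients converge smoothly to those of
\[
g_\beta = ds^2 + \beta^2 s^2 d\theta^2 + d\sigma^2 + d\zeta^2.
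\]

\begin{lemma} \label{potential}
For large $L$ there is a smooth function $F$ on $\{ s \le 1 \}$, which is $L$-periodic in $z$, such that with respect to $\lambda^2 g_L$,
\[
0 \le F \le C, \qquad |\nabla F| + |\Hess F| \le C, \qquad \Delta F \ge 1/C.
\]
As $L \to \infty$, it converges smoothly to $s^2$ for $s$ in compact subsets of $(0,1]$.
\end{lemma}

\begin{proof}
Put $f_0 = |\partial_\theta|^2_{g_L} = \rho^2 e^{-2U}$. For the Schwarzschild metric,
\[
\Delta f_0 = 4 - \frac{8 (1-y^2)}{x+1} \ge 0, \qquad \Delta x = \frac{2x}{(x+1)^2} > 0,
\]
and $\Delta f_0 \ge \frac43$ for $x \ge 2$. Let $\xi(x) \ge 0$ be smooth and compactly supported, with $\xi(x) = x$ for $x \le 2$. For a small fixed $\epsilon>0$, the function $f = f_0 + \epsilon \xi$ then has positive Laplacian. We use the same formula for $g_L$, extending $\xi$ periodically.

Let $\Pi$ be the orthogonal projection onto the span of $\partial_\rho$ and $\partial_\theta$. From (\ref{Weyl}) and (\ref{small}), for large $\varrho$,
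\[
\Hess f = 2 e^{-2k} \left( \Pi + O(\varrho^{-1} + L^{-1}) \right), \qquad |\nabla f|^2 \le C e^{-2k} f.
\]
Here $|k| \le C$, since $\rho \le \rho_0$. For bounded $\varrho$ we use the convergence to the Schwarzschild metric. Together these give $\Delta f \ge 1/C$, $|\Hess f| \le C$ and $|\nabla f|^2 \le C(1+f)$ with respect to $g_L$.

Put $F = \lambda^2 f/\beta^2$. It equals $s^{2-2\delta} e^{-2e_1}$ for $\rho \ge L$, and is at most $C \lambda^2 L^2$ for $\rho \le L$. The lemma follows.
\end{proof}

For small $t>0$, put $\Psi = 1 + tF/4$ and $g_{in} = \Psi^{-2} \lambda^2 g_L$. Since $g_L$ is Ricci-flat,
\begin{align*}
\Ric(g_{in}) &= 2 \, \frac{\Hess \Psi}{\Psi} + \left( \frac{\Delta \Psi}{\Psi} - 3 \, \frac{|\nabla \Psi|^2}{\Psi^2} \right) \lambda^2 g_L, \\
R(g_{in}) &= 6 \Psi \Delta \Psi - 12 |\nabla \Psi|^2.
\end{align*}
By Lemma \ref{potential}, $g_{in}$ satisfies
\begin{equation} \label{bounds}
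|\Ric| \le Ct, \qquad R \ge t/C.
\end{equation}

\subsection{The closed manifolds}

Let $\Sigma$ be the double of an equilateral triangle with side length three in the sphere of curvature $t$. It has three cone points of angle $2 \pi \beta$, where $\beta \in [\frac13, \frac12]$ for small $t$. They have disjoint neighborhoods on which
\[
g_\Sigma = (1 + t s^2/4)^{-2} (ds^2 + \beta^2 s^2 d\theta^2), \qquad s \le 1.
\]
Fix a small $s_1>0$ and a smooth function $b \ge - \frac14$ on $[0,1]$ that equals one on $[0, 2s_1]$, vanishes near $1$, and has $\int_0^1 s \, b \, ds = 0$. Let $\varphi$ solve $(s \varphi')' = s b$, with $\varphi = s^2/4$ on $[0, 2s_1]$. It is constant near $s=1$, so it extends by a constant from the three neighborhoods to $\Sigma$.

Put $w = (1 + t \varphi)^{-1}$ and
\[
g_{out} = g_\Sigma + w^2 (d\sigma^2 + d\zeta^2).
\]
Away from the cone points, $|\Ric(g_{out})| \le Ct$ and
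\[
R(g_{out}) = 2t - 4 \, \frac{\Delta w}{w} - 2 \, \frac{|\nabla w|^2}{w^2} = (2 + 4b) \, t + O(t^2),
\]
where $b$ is extended by zero. So $g_{out}$ also satisfies (\ref{bounds}). For $s \le 2s_1$ it equals $(1 + ts^2/4)^{-2} g_\beta$.

Give $\sigma$ the same period as before. Give $\zeta$ a period $\ell$, which can be any positive integer multiple of $L/\rho_0$. Remove the three sets $\{ s < s_1 \}$ from $\Sigma \times T^2$, and glue in three copies of the quotient of $(\{ s \le 2s_1 \}, g_{in})$ by $\zeta \mapsto \zeta + \ell$. The result is a connected closed smooth four-manifold $M$.

On $\{ s_1 \le s \le 2s_1 \}$, we interpolate between $g_{in}$ and $g_{out}$ with a fixed cutoff function of $s$. For fixed $t$, their difference there tends to zero in $C^2$ as $L \to \infty$, by (\ref{Kasner}) and Lemma \ref{potential}. If $L = L(t)$ is large enough, the resulting metric $g$ therefore satisfies (\ref{bounds}) on all of $M$. We may also assume that $L/\rho_0 \le t$. The metric $tg$ has $|\Ric| \le C$ and $R \ge 1/C$.

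We now identify the limit as $t \to 0$. Consider the map $\zeta : M \to \R/\ell\Z$. In a filling, its gradient with respect to $\lambda^2 g_L$ has norm $s^{\delta - \delta^2} e^{e_1 - e_2}$ for $\rho \ge L$, and norm at most $C e^{-U_*}$ for $\rho \le L$. So for large $L$ we have $|\nabla \zeta|_g \le 1 + Ct$ on $M$.

Fix a $\zeta$-circle $\Gamma$ outside of the fillings. Along it, $|\partial_\zeta|_g \le 1 + Ct$. Every point of $M$ is within $g$-distance $C$ of $\Gamma$. Indeed, a point with $\rho \le L$ is within $C \lambda L$ of $\{ \rho = L \}$, the radial curves in (\ref{Kasner}) have length at most $C \int_0^1 s^{\delta^2 - \delta} ds$, and both $\Sigma$ and the $\sigma$-circle have bounded diameter.

It follows that if $\sqrt{t} \, \ell \to \ell_\infty < \infty$, then $(M, tg)$ converges to a circle of length $\ell_\infty$, with $\sqrt{t} \, \zeta$ as a Gromov-Hausdorff approximation. Translation of $\zeta$ by $L/\rho_0$ is an isometry of $M$, so the limit measure has constant density. Taking $\ell_\infty = 1$ and $\ell_\infty = 0$ gives the two required sequences. This proves Theorem \ref{negative}.

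\end{document}
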